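\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\numberwithin{equation}{section}

\begin{document}

\title[Doob's inequality with variable exponents]
{A direct proof of Doob's maximal inequality with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiao, Zhou, Hao and Chen that Doob's
maximal operator is bounded on variable Lebesgue spaces. The proof integrates
the weak type $(1,1)$ inequality over the levels. It needs neither a Jensen
type estimate for variable exponents nor the classical $L^p$ maximal
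inequality. Under the original hypothesis it works for every filtration, which
answers a question of those authors, and it works equally when the hypothesis
is imposed on atoms only. We also show that the original hypothesis forces
$L^{p(\cdot)}$ to be a classical Lebesgue space.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\F,\PP)$ be a probability space and let
$p(\cdot):\Omega\to(0,\infty)$ be measurable. For a measurable function $g$ put
$$\rho(g)=\int_\Omega|g(x)|^{p(x)}\,d\PP,\qquad
\|g\|_{p(\cdot)}=\inf\{\lambda>0:\rho(g/\lambda)\le1\}.$$
The functions with $\|g\|_{p(\cdot)}<\infty$ form the variable Lebesgue space
$L^{p(\cdot)}$; see the monographs \cite{CF,DHHR}. If $\PP(A)>0$, then $p_-(A)$
and $p_+(A)$ denote the essential infimum and supremum of $p(\cdot)$ on $A$, and
$p_\pm=p_\pm(\Omega)$.

On $\mathbb R^n$, the basic maximal theorem for these spaces goes back to
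Diening \cite{D04} and assumes log-H\"older continuity of the exponent. For
martingales, Aoyama \cite{A} obtained Doob's inequality for $\F_0$-measurable
exponents, and Nakai and Sadasue \cite{NS} showed that this restriction is not
necessary. Jiao, Zhou, Hao and Chen \cite{JZHC} then introduced the condition
\begin{equation}\label{K}
\PP(A)^{p_-(A)-p_+(A)}\le K,
\end{equation}
where $K\ge1$ is a constant. Given a filtration $(\F_n)_{n\ge0}$, we consider
two ways of imposing it.
\begin{enumerate}
\item[(a)] The filtration is arbitrary, and \eqref{K} holds for every $A\in\F$
of positive measure.
\item[(b)] Each $\F_n$ is generated by a countable partition, and \eqref{K}
holds for the atoms of each $\F_n$, that is, for the members of positive measure
of these partitions.
\end{enumerate}
The main theorem of \cite{JZHC} on this condition, Theorem 3.5, states that
\begin{equation}\label{doob}
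\big\|\sup_n|f_n|\big\|_{p(\cdot)}\le C_{p(\cdot)}\sup_n\|f_n\|_{p(\cdot)}
\end{equation}
for all martingales $(f_n)$, provided that $1<p_-\le p_+<\infty$ and that
\emph{both} (a) and (b) hold. (Pointwise bounds of $p(\cdot)$ are used there in
place of essential ones, which only strengthens the hypothesis.) Problem 3.7 of
\cite{JZHC} asks whether (a) suffices. Jiao, Weisz, Wu and Zhou \cite{JWWZ}
noted that (b) suffices, and Weisz \cite{W21} treated unbounded exponents.

The proofs in \cite{JZHC,JWWZ} follow the scheme of \cite{D04} and have two
parts. First, H\"older's inequality and \eqref{K} give a Jensen type estimate,
such as
\begin{equation}\label{key}
\big(\E(|g|\,|\,\F_n)\big)^{p(\cdot)/p_-}
\le K\,\E\big(|g|^{p(\cdot)/p_-}+1\,\big|\,\F_n\big),
\qquad \|g\|_{p(\cdot)}\le1/2.
\end{equation}
Then the classical Doob inequality in $L^{p_-}$ is applied to the right side.
Both papers regard the usual passage from weak type to strong type as
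unavailable, because $\rho(g)$ is not determined by the distribution of $g$.

Our first purpose is to show that this passage does work, so that \eqref{key}
can be dispensed with. It is enough to measure the level set at height $t$ with
the weight $t^{p(x)-1}$. The weak type inequality says that the level set has
probability at most $1/t$, and then \eqref{K} says that the weight is constant
on each of its pieces, up to the factor $K$. With this one observation, the
textbook proof for a constant exponent becomes the entire proof of \eqref{doob}.
It applies under \emph{either} (a) or (b); see Theorem \ref{strong}. In
particular, it answers the problem above affirmatively.

The ingredients have a history. Truncating at half the level and then
integrating is the classical argument of Wiener \cite{Wi} and Marcinkiewicz.
The use of \eqref{K} to change the exponent of a number between $1$ and
$1/\PP(A)$ is due to Diening \cite{D04}. Level sets are integrated against
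weights depending on $t$ in \cite{LHY} and, for martingales, in \cite{XWYJ}; the
maximal inequalities obtained there in this way assume a Muckenhoupt condition
uniform in $t$, which $t^{p(x)}$ does not satisfy in general. Level sets and the
weights $t^{p(x)}$ also occur in the study of rougher exponents on $\mathbb R^n$
\cite{D05,L}. The recent arguments in that direction \cite{GOR,S} give
necessary and sufficient conditions, but they concern doubling measures and
again pass through Jensen type estimates.

Our second purpose is to determine how much (a) asks of the exponent. In
Section 4, which is not needed for the proof of \eqref{doob}, we show that (a)
implies $L^{p(\cdot)}=L^q$ for a constant $q$. This reduces the duality and
John--Nirenberg theorems of \cite{JZHC} to the classical ones. The atomic
decomposition in \cite{JZHC} does not involve \eqref{K}, and we do not revisit
it.

In what follows $\chi_A$ is the indicator of $A$, and $\E_n$ is the conditional
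expectation with respect to $\F_n$.

\section{Preliminaries and a lemma}

We always assume $p_->0$. Apart from homogeneity, we use two properties of
$\|\cdot\|_{p(\cdot)}$, both immediate from its definition:
\begin{equation}\label{modular}
\|g\|_{p(\cdot)}<1\ \Rightarrow\ \rho(g)\le1,\qquad
\rho(g)\le C\ \Rightarrow\ \|g\|_{p(\cdot)}\le C^{1/p_-}\quad(C\ge1).
\end{equation}
For a martingale $f=(f_n)_{n\ge0}$ and a function $g\in L^1$ we write
$$Mf=\sup_n|f_n|,\qquad \|f\|_{p(\cdot)}=\sup_n\|f_n\|_{p(\cdot)},\qquad
g^*=\sup_n|\E_ng|.$$
The only fact about martingales that we need is the standard weak type $(1,1)$
inequality, in the following form.

\begin{lemma}\label{lem}
Let $g\in L^1$, $h=2|g|$, $t>0$ and $\tau=\inf\{n\ge0:|\E_ng|>t\}$. Let $A$ be a
subset of $\{g^*>t\}=\{\tau<\infty\}$ such that $A\cap\{\tau=n\}\in\F_n$ for all
$n$. Then
$$t\,\PP(A)\le\int_{A\cap\{h>t\}}h\,d\PP.$$
\end{lemma}

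\begin{proof}
We have $2t\le\E_nh$ on $A\cap\{\tau=n\}$. Integrating over this set and summing
over $n$ gives
\[
2t\,\PP(A)\le\int_Ah\,d\PP\le t\,\PP(A)+\int_{A\cap\{h>t\}}h\,d\PP.\qedhere
\]
\end{proof}

\section{Doob's maximal inequalities}

The weak type inequality \cite[Theorem 3.2]{JZHC} can be read off from Lemma
\ref{lem} with $A=\{g^*>t\}$. Indeed, if $1\le p_-\le p_+<\infty$, then
$$\PP(g^*>t)\le\int_{\{h>t\}}\frac ht\,d\PP\le\rho(h/t)\le2^{p_+}\rho(g/t),
\qquad t>0.$$
The same lemma yields the strong type inequality.

\begin{theorem}\label{strong}
Let $1<p_-\le p_+<\infty$, and assume {\rm(a)} or {\rm(b)}. Then every
martingale $f$ satisfies
$$\|Mf\|_{p(\cdot)}\le2\Big(1+\frac{Kp_+}{p_--1}\Big)^{1/p_-}\|f\|_{p(\cdot)}.$$
\end{theorem}

\begin{proof}
By homogeneity and \eqref{modular}, it suffices to show that
$\rho(Mf)\le1+Kp_+/(p_--1)$ when $\|f\|_{p(\cdot)}<1/2$. Fix $N$ and put $g=f_N$
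and $h=2|g|$. Then $\rho(h)\le1$ and $g^*=\max_{n\le N}|f_n|$.

Let $t\ge1$. Up to a null set, $\{g^*>t\}$ is a countable disjoint union of sets
$A$ to which both \eqref{K} and Lemma \ref{lem} apply. In case (a) take the set
itself; in case (b) take, for each $n$, the atoms of $\F_n$ contained in
$\{\tau=n\}$. For each such $A$,
$$t\,\PP(A)\le\int_{A\cap\{h>t\}}h\,d\PP\le\rho(h)\le1.$$
Thus $t\le1/\PP(A)$, and \eqref{K} gives $t^{p_+(A)}\le Kt^{p_-(A)}$. Therefore
$$\int_At^{p(x)-1}\,d\PP\le Kt^{p_-(A)-2}\cdot t\,\PP(A)
\le K\int_{A\cap\{h>t\}}h\,t^{p(x)-2}\,d\PP.$$
Sum over the sets $A$ and then integrate over $t\ge1$. By Tonelli's theorem,
\begin{align*}
\rho(g^*)&\le1+p_+\int_1^\infty\!\!\int_{\{g^*>t\}}t^{p(x)-1}\,d\PP\,dt\\
&\le1+Kp_+\int_\Omega h\int_0^{h}t^{p(x)-2}\,dt\,d\PP
\le1+\frac{Kp_+}{p_--1}\,\rho(h).
\end{align*}
Since $\rho(h)\le1$, monotone convergence as $N\to\infty$ finishes the proof.
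\end{proof}

\begin{remark}
A small change covers the unbounded exponents first treated in \cite{W21}; for
brevity we keep $p(\cdot)$ finite valued. Let $p_->1$, and assume (a) or (b)
with \eqref{K} replaced by the weaker condition
$$\PP(A)^{1/p_+(A)-1/p_-(A)}\le K.$$
In the notation of the proof above, Lemma \ref{lem} gives
$$t^{p_-(A)}\PP(A)\le\int_{A\cap\{h>t\}}h\,t^{p(x)-1}\,d\PP\le\rho(h)\le1.$$
Hence $t^{1-p_-(A)/p_+(A)}\le K$, so that $(t/K)^{p(x)}\le t^{p_-(A)}$ a.e.\ on
$A$. Summing over $A$, we get
$$\int_{\{g^*>t\}}(t/K)^{p(x)}\,d\PP\le\int_{\{h>t\}}h\,t^{p(x)-1}\,d\PP.$$
Integrate against $dt/t$ over $t\ge K$ and use $2^{-p}\le1/p\le1$. This yields
$$\rho\Big(\frac{g^*}{2K}\Big)\le\int_\Omega\frac{(g^*/K)^{p(x)}}{p(x)}\,d\PP
\le1+\frac1{p_--1}.$$
Consequently
$\|Mf\|_{p(\cdot)}\le4K\big(\frac{p_-}{p_--1}\big)^{1/p_-}\|f\|_{p(\cdot)}$,
with no dependence on $p_+$.
\end{remark}

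\section{Reduction of the duality and John--Nirenberg theorems}

Condition (b) holds for every log-H\"older continuous exponent on $[0,1)$ with
the dyadic filtration \cite{JWWZ}. We now show that (a) is far more rigid. For
the related question of when a variable sequence space equals $\ell^q$, see
Nekvinda \cite{N}.

\begin{proposition}\label{rigid}
Let $0<p_-\le p_+<\infty$, assume {\rm(a)}, and put $L=2^{p_+-p_-}K$. There is a
constant $q\in[p_-,p_+]$ such that, whenever $\PP(A)>0$,
\begin{equation}\label{q}
\PP(A)^{-|p(x)-q|}\le L\quad\text{for a.e. }x\in A.
\end{equation}
Moreover, $L^{p(\cdot)}=L^q$ with equivalent quasi-norms.
\end{proposition}

\begin{proof}
For $\PP(A)>0$, let $I_A$ be the closed set of those $q\in[p_-,p_+]$ for which
\eqref{q} holds. Suppose that $0<\PP(B)\le\PP(A)$, and put
$d=p_+(A\cup B)-p_-(A\cup B)$. Then $|p(x)-p_-(B)|\le d$ a.e.\ on $A$, and
$$\PP(A)^{-d}\le2^d\,\PP(A\cup B)^{-d}\le L.$$
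So $p_-(B)\in I_A$. Among finitely many sets we may take $B$ to be one of least
measure. Hence the compact sets $I_A$ have the finite intersection property, and
they have a common point $q$.

Suppose now that one of the integrals $\rho(g)$ and $\int_\Omega|g|^q\,d\PP$ is
at most $1$. For $t\ge1$ we have $\PP(|g|\ge t)\le t^{-p_-}$, so \eqref{q} gives
$t^{|p(x)-q|}\le L^{1/p_-}$ a.e.\ on $\{|g|\ge t\}$. Using all rational $t\ge1$,
we obtain
$$|g(x)|^{|p(x)-q|}\le L^{1/p_-}\quad\text{a.e. on }\{|g|\ge1\}.$$
The other integral is therefore at most $1+L^{1/p_-}$. The equivalence of the
quasi-norms follows from \eqref{modular} and homogeneity.
\end{proof}

\begin{remark}
(1) If $(\Omega,\F,\PP)$ is nonatomic, then (a) forces $p(\cdot)=q$ a.e. To see
this, apply \eqref{q} to subsets of $\{|p(\cdot)-q|>\varepsilon\}$ of small
measure. Nonconstant exponents do occur on atomic spaces: $\PP(\{j\})=2^{-j}$
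and $p(j)=2+1/j$ for $j\ge1$ satisfy (a) with $K=2$.

(2) Under (a), Proposition \ref{rigid} and Doob's inequality in $L^q$ give a
second proof of \eqref{doob}.

(3) The theorems of \cite[Section 5]{JZHC} assume (a), and they involve the
exponent only through $\|\cdot\|_{p(\cdot)}$ and, when $p_+\le1$, through the
numbers $\|\chi_A\|_{1/\alpha(\cdot)}$ with $\alpha(\cdot)=1/p(\cdot)-1$. Adopt
the usual convention that $s^\infty$ is $0$ for $s\le1$ and $\infty$ for $s>1$.
By definition, $\|\chi_A\|_{1/\alpha(\cdot)}$ then lies between the essential
infimum and supremum of $\PP(A)^{\alpha(x)}$ on $A$. By \eqref{q}, it is
comparable to $\PP(A)^{1/q-1}$. Hence, in the notation of \cite{JZHC},
$$H^s_{p(\cdot)}=H^s_q,\qquad \Lambda_2(\alpha(\cdot))=\Lambda_2(1/q-1),\qquad
BMO_{p(\cdot)}=BMO_q.$$
The duality theorem and the John--Nirenberg inequalities of that section are
thus equivalent to their constant exponent cases, for which see \cite{G,W94}.
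\end{remark}

\end{document}
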